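\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\dist{\operatorname{dist}}
\def\spec{\operatorname{spec}}
\numberwithin{equation}{section}

\begin{document}

\title{Wegner estimates for off-diagonal disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the graphs on which random hopping, with no random potential, gives a Wegner estimate at every energy and for every deterministic background. The criterion is the finiteness of an integer $\nu$, defined through alternating cycles. Weak disorder of strength $\delta$ regularises the spectrum on the scale $\delta^\nu$, and this scale is sharp. On a connected regular periodic lattice, the integrated density of states is H\"older continuous for all backgrounds and disorder strengths if and only if the lattice is not bipartite. We also characterise the variance profiles of symmetric noise that make every symmetric matrix polynomially well conditioned.
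\end{abstract}

\section{Introduction}
\subsection{Random hopping models}

Let $(V,E)$ be a graph. A particle whose hopping amplitudes along the edges are random is described by the operator
\begin{equation}\label{eq:model}
(H\psi)(x) = (A\psi)(x) + \delta \sum_{y \sim x} \xi_{xy}\,\psi(y)
\end{equation}
on $\ell^2(V)$, with independent variables $\xi_{xy}=\xi_{yx}$. The \emph{background} $A$ collects the non-random terms: the potential, the mean hopping, and any other couplings of finite range.

A Wegner estimate says that the averaged spectral measure gives little mass to short intervals. Together with the related a priori bound on fractional moments of the resolvent, it is a basic input in proofs of Anderson localisation. For a random potential, both bounds follow from monotonicity in the disorder \cite{W,AM}.

The operator \eqref{eq:model} is not monotone in any $\xi_{xy}$, and the estimate can fail. Dyson \cite{D} found that a chain with random hopping has mass of order $|\log\epsilon|^{-2}$ in $[-\epsilon,\epsilon]$; see \cite{KV} for a general theorem. A singularity at zero energy is also predicted on the square lattice \cite{Ga}.

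The known positive results avoid the energies at which this can happen. For $A=0$, a scaling argument gives a Wegner estimate away from zero energy, and localisation has been proved near the band edges \cite{F,KN}. Arguments of this type extend to other sign-indefinite perturbations at energies outside the spectrum of the background \cite{HK}. The general results that apply inside the spectrum give only a logarithmic modulus of continuity \cite{CS,Bo}. This leaves the following problem.

\begin{quote}
\emph{On which graphs does off-diagonal disorder give a Wegner estimate at all energies, whatever the background?}
\end{quote}

\noindent To our knowledge, the answer was not known even for the triangular lattice.

The problem has a counterpart in numerical analysis. Sankar, Spielman and Teng \cite[Section 6]{SST} showed that a symmetric matrix becomes well conditioned when its non-zero entries \emph{and its whole diagonal} are randomly perturbed. Cook \cite[Question B]{Co} asked, in the non-symmetric setting, which variance profiles give a polynomial lower bound on the least singular value, uniformly over shifts of polynomial norm.

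\vspace{3mm}
\noindent{\it Summary of results.} We solve the problem above for H\"older regular disorder. Theorem~\ref{thm:main} bounds the diagonal of the resolvent for an arbitrary graph and variance profile, in terms of a combinatorial quantity. Theorem~\ref{thm:opt} shows that a background made of dimers saturates this bound. Corollary~\ref{cor:graph} gives the resulting criterion and the exact scale, and Corollary~\ref{cor:lattice} applies it to periodic lattices. Theorem~\ref{thm:matrix} answers the symmetric version of Cook's question for such disorder.

The proof has two steps. A resolvent element is a rational function of low degree in each $\xi_{xy}$, so its logarithmic derivative is usually bounded. We then show that these relative bounds force the resolvent either to be bounded or to define a pairing of the sites in which all alternating cycles are light.

\vspace{3mm}
\noindent{\it Relation to other works.} Elgart, Shamis and Sodin \cite{ESS} replaced monotonicity by estimates on ratios of polynomials, and obtained Wegner estimates for non-monotone potentials at strong disorder. We use their comparison of fractional moments (Lemma~\ref{lem:rh}); here it applies at every strength of the disorder. Bounds on logarithmic derivatives such as Lemma~\ref{lem:log} underlie the work of Cheung and Cucker \cite{CC} on componentwise condition numbers. The link between matchings and the order of vanishing of generic determinants is classical \cite{Mu}; Lemma~\ref{lem:match} is a quantitative form of the fact that a matrix of full row rank contains a matching of its rows. Bounds for non-symmetric matrices with sparse or inhomogeneous noise appear in \cite{RZ,Co,T,SSZ}.

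\subsection{Notation and statement of results}

Let $V$ be a finite or countable set. We fix a symmetric relation $\F\subset V\times V$ that contains the diagonal, and in which each site is related to at most $\Delta$ sites, itself included. It prescribes the range of the operator. We study
\[ H = A+\Xi, \qquad \Xi_{xy}=\sigma_{xy}\,\xi_{xy}, \]
where the random variables satisfy
\begin{enumerate}
\item[{\bf A1}] $\xi_{xy}=\xi_{yx}\in[-1,1]$, and they are independent up to this symmetry;
\item[{\bf A2}] $\P\{|\xi_{xy}-t|\le\epsilon\}\le C_0\epsilon^\alpha$ for all $t\in\mathbb R$ and $\epsilon>0$, where $0<\alpha\le1\le C_0$;
\end{enumerate}
and the non-random data satisfy
\begin{enumerate}
\item[{\bf B1}] the background $A$ is real symmetric, vanishes outside $\F$, and $|A_{xy}|\le1$;
\item[{\bf B2}] the profile $\sigma$ is symmetric, vanishes outside $\F$, and $0\le\sigma_{xy}\le1$.
\end{enumerate}
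Thus $\|H\|\le2\Delta$. We write $G=(H-z)^{-1}$ for $z\notin\mathbb R$, and $\mu_o$ for the spectral measure of $H$ at the basis vector $e_o$.

\vspace{3mm}
\noindent{\it Pairings and cycles.} A \emph{pairing at $o$} is an involution $\pi$ of $V\setminus\{o\}$ with $(x,\pi(x))\in\F$ for all $x$. Fixed points are allowed. A \emph{cycle} of $\pi$, of length $k\ge1$, is a sequence of steps
\[ \gamma:\quad (y_0,x_1),\ (y_1,x_2),\ \dots,\ (y_{k-1},x_k), \]
such that $y_0=x_k=o$, while $x_a\ne o$ and $y_a=\pi(x_a)$ for $0<a<k$. Since $\pi$ is an involution, the reversal of a cycle is a cycle. Set
\[ \sigma(\gamma)=\prod_{a=1}^k\sigma_{y_{a-1}x_a}, \qquad w_o(\sigma)=\inf_\pi\,\sup_\gamma\,\sigma(\gamma). \]
The number $w_o(\sigma)\in[0,1]$ is non-decreasing in $\sigma$.

For a finite set $B\ni o$, let $\sigma^B$ be equal to $\sigma$ on $B\times B$ and to zero elsewhere. Let $\bar B$ be the set of sites related to a site of $B$, and put $N=\max(\Delta,\#\bar B)$.

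\begin{thm}\label{thm:main}
The following bounds hold for every background and every $z\notin\mathbb R$.
\begin{enumerate}
\item[(a)] For $0<q\le1$,
\[ \P\left\{|G_{oo}|\; w_o\Big(\frac{q\,\sigma^B}{40N^3}\Big)>1\right\}\le 4C_0N^3q^\alpha. \]
\item[(b)] For $0<s<\alpha/2$ there is $C=C(s,\alpha,C_0,N)$ such that
\[ \E|G_{oo}|^s\le C\,w_o(\sigma^B)^{-s}. \]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:opt}
Suppose that $2\Delta\sigma_{xy}\le1$ for all $x,y$, and let $\epsilon>w_o(2\Delta\sigma)$. There is a background with entries in $\{0,1\}$ such that, for every realisation of the disorder,
\[ \mu_o[-2\epsilon,2\epsilon]\ge\tfrac1{16} \qquad\text{and}\qquad \dist(0,\spec H)\le\epsilon. \]
\end{thm}

We now return to \eqref{eq:model}. Let $E\subset\F$ be the edge set of a graph, with loops allowed, and assume
\begin{enumerate}
\item[{\bf C}] $\sigma=\delta\mathbf 1_E$, where $0<\delta\le1$.
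\end{enumerate}
Define the \emph{depth} of the graph at $o$ by
\[ \nu_o=\sup_\pi\,\min\{\text{length of }\gamma \,:\, \gamma\text{ is a cycle of $\pi$ with all steps in }E\}, \]
where $\min\emptyset=\infty$. The depth equals one exactly when there is a loop at $o$. This is the case covered by Wegner's argument.

\begin{cor}\label{cor:graph}
Assume {\bf C}. If $\nu_o<\infty$ and $0<s<\alpha/2$, then for every background, $z\notin\mathbb R$, $\lambda\in\mathbb R$ and $\epsilon>0$,
\begin{equation}\label{eq:wegner}
\E|G_{oo}|^s\le C\delta^{-s\nu_o}, \qquad
\E\,\mu_o[\lambda-\epsilon,\lambda+\epsilon]\le C\Big(\frac{\epsilon}{\delta^{\nu_o}}\Big)^s,
\end{equation}
with $C=C(s,\alpha,C_0,\Delta,\nu_o)$.

Conversely, let $2\Delta\delta<1$ and $\epsilon>2(2\Delta\delta)^{\nu_o}$. Then for some background $\mu_o[-\epsilon,\epsilon]\ge1/16$ surely. In particular, if $\nu_o=\infty$, no modulus of continuity is valid for all backgrounds.
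\end{cor}

So the scale $\delta^{\nu_o}$ is sharp. The threshold $\alpha/2$ cannot be raised in general either. For a single edge, with $A=\operatorname{diag}(0,1)$ and $\P\{|\xi|\le t\}=t^\alpha$, there is an eigenvalue in $[-\delta^2\xi^2,0]$ whose eigenvector has at least half its mass at the first site $o$. Hence $\E\mu_o[-\epsilon,\epsilon]\ge\frac12(\epsilon/\delta^2)^{\alpha/2}$ for $\epsilon\le\delta^2$.

By a \emph{regular lattice} we mean a connected graph without loops on $V=\Z^d\times\mathcal C$, with $\mathcal C$ finite, which is invariant under the translations of $\Z^d$ and has constant finite degree $r$. The sets $\{u\}\times\mathcal C$ are its \emph{cells}. A background has \emph{range} $R$ if it couples only cells at $\ell^\infty$-distance at most $R$. Let the $\xi_{xy}$ be identically distributed, and let the background be stationary and independent of them. The density of states is then the measure
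\[ \rho=\frac1{\#\mathcal C}\sum_{c\in\mathcal C}\E\,\mu_{(0,c)}. \]

\begin{cor}\label{cor:lattice}
Consider \eqref{eq:model} on a regular lattice.
\begin{enumerate}
\item[(a)] Suppose that the lattice is not bipartite. For each $R$ there is $\nu<\infty$ such that, for every $0<s<\alpha/2$,
\[ \rho[\lambda-\epsilon,\lambda+\epsilon]\le C(\epsilon/\delta^\nu)^s. \]
The constant is uniform in $\lambda\in\mathbb R$, $\epsilon>0$, $0<\delta\le1$, and in the backgrounds of range $R$ with entries in $[-1,1]$.
\item[(b)] Suppose that the lattice is bipartite and $r\delta\le1/2$. After doubling the cell in each direction, there is a stationary ergodic background of range one, with entries in $\{0,1\}$, for which
\[ \rho[-\epsilon,\epsilon]\ge c\,|\log\epsilon|^{-3d} \]
for all small $\epsilon>0$.
\end{enumerate}
\end{cor}

Part (a) covers the triangular, kagome, face-centred cubic and pyrochlore lattices. If the hopping has a bounded density, the integrated density of states on these lattices is H\"older continuous of every order below $1/2$, at all energies. Part (b) uses a specially constructed background. It does not decide the behaviour at zero energy of the model with $A=0$ on $\Z^d$, $d\ge2$.

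\subsection{Extensions}

\paragraph{Symmetric matrices with arbitrary shifts.} Let $V=\{1,\dots,n\}$ and $\F=V\times V$, so that the background may be dense. Put $w(\sigma)=\min_o w_o(\sigma)$, and call $\max_o\nu_o$ the depth of a graph on $V$. Write $s_{\min}$ for the least singular value.

\begin{thm}\label{thm:matrix}
\begin{enumerate}
\item[(a)] For every background, $\lambda\in\mathbb R$ and $0<q\le1$,
\[ \P\left\{s_{\min}(H-\lambda)<\frac1{4n}\,w\Big(\frac{q\,\sigma}{40n^3}\Big)\right\}\le4C_0n^4q^\alpha. \]
\item[(b)] Given a profile $\sigma^{(n)}$ for each $n$, with $\alpha$ and $C_0$ fixed, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\theta>0$ there is $\beta>0$ such that, for all large $n$ and all real symmetric $M$ with $\|M\|\le n^\theta$,
\[ \P\{s_{\min}(M+\Xi)\le n^{-\beta}\}\le n^{-\theta}. \]
\item[(ii)] There is $L$ such that, for all large $n$, the graph $\{(x,y):\sigma^{(n)}_{xy}\ge n^{-L}\}$ has depth at most $L$.
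\end{enumerate}
\end{enumerate}
\end{thm}

\paragraph{Band matrices without diagonal noise.} On a discrete torus with $n$ sites, join $x$ to $y$ when $1\le\|x-y\|_\infty\le W$, where $W\ge2$ is less than half the side. We show in Section~\ref{s:depth} that the depth is $O(\log n/\log W)$. For $W\ge n^c$, noise on this band therefore regularises every symmetric matrix polynomially.

\section{Proof of the theorems}\label{s:proof}

We need two probabilistic lemmas. Their proofs are deferred to Section~\ref{s:rational}.

\begin{lemma}\label{lem:log}
Outside an event of probability at most $4C_0N^3q^\alpha$,
\begin{equation}\label{eq:log}
q\sigma_{xy}\,|G_{lx}G_{yo}+G_{ly}G_{xo}|\le4|G_{lo}| \qquad (x,y\in B,\ l\in\bar B).
\end{equation}
The same holds conditionally on the variables indexed outside $B\times B$.
\end{lemma}

\begin{lemma}\label{lem:rh}
Let $0<s<\alpha/2$, and let $\E_B$ denote the expectation over the variables indexed in $B\times B$. There is $K=K(s,\alpha,C_0,N)$ such that
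\[ \big(\E_B|G_{oo}|^s\big)^{1/2}\le K\,\E_B|G_{oo}|^{s/2}. \]
\end{lemma}

The inequalities \eqref{eq:log} only compare resolvent elements with one another. The next two statements turn them into an absolute bound.

\begin{lemma}\label{lem:match}
Let $Y$ be an $I\times J$ matrix and $Z$ a $J\times I$ matrix, with $YZ=\mathrm{Id}$ and $\#J\le N$. Suppose that $|Z_{lx}|\le u_l/a_x$, where $u_l\ge0$ and $a_x>0$. Then there is an injection $\pi:I\to J$ such that
\[ |Y_{x\pi(x)}|\,u_{\pi(x)}\ge a_x/N^2 \qquad (x\in I). \]
\end{lemma}

\begin{proof}
Put $\tilde Y_{xl}=Y_{xl}u_l/a_x$, and write $Z_{lx}=u_l\tilde Z_{lx}/a_x$ with $|\tilde Z_{lx}|\le1$. Then $\tilde Y\tilde Z=\mathrm{Id}$. Let $Y'$ be obtained from $\tilde Y$ by deleting the entries of modulus less than $N^{-2}$.

Since $\#I\le\#J\le N$, each row of $(\tilde Y-Y')\tilde Z$ has $\ell^1$-norm less than one. Thus $Y'\tilde Z$ is invertible, and $Y'$ has a non-zero minor of order $\#I$. A non-zero term in the expansion of this minor gives $\pi$.
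\end{proof}

\begin{prop}\label{prop:det}
Put $\tau=q\sigma^B/(40N^3)$. If \eqref{eq:log} holds, then $|G_{oo}|\,w_o(\tau)\le1$.
\end{prop}

\begin{proof}
We may assume that $|G_{oo}|>1$. Then $|z|\le2\Delta+1$, so the entries of $X=H-z$ have modulus at most $5N$. Set
\[ v=Ge_o, \qquad u_l=\frac{|v_l|}{|v_o|}, \qquad \eta=|G_{oo}|^{-1/2}<1. \]
We construct a pairing all of whose cycles satisfy $\tau(\gamma)\le\eta^2$.

\vspace{2mm}\noindent{\bf The set to be paired.} The matrix $G$ is symmetric, so \eqref{eq:log} with $l=o$ reads $q\sigma_{xy}|v_xv_y|\le2|v_o|$. In particular,
\begin{equation}\label{eq:edge}
\tau_{xy}\,u_xu_y\le\eta^2 \qquad (x,y\in V).
\end{equation}
Let
\[ t_x=\max_y\tau_{xy}u_y, \qquad I=\{x:t_x>\eta\}\subset B. \]
By \eqref{eq:edge} we have $t_xu_x\le\eta^2$, and hence
\begin{equation}\label{eq:small}
u_x<\eta \quad\text{for all } x\in I.
\end{equation}
Since $u_o=1$, it follows that $o\notin I$.

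\vspace{2mm}\noindent{\bf A right inverse for the rows in $I$.} Given $x\in I$, choose $y$ with $t_x=\tau_{xy}u_y$. Then $u_y\ge t_x>\eta$, so $y\notin I$ by \eqref{eq:small}. Define
\[ f^x=G\Big(e_x+\frac{v_x}{v_y}e_y\Big), \qquad g^x=f^x-\frac{f^x_o}{v_o}\,v. \]
We have $f^x_l=(G_{lx}v_y+G_{ly}v_x)/v_y$, so \eqref{eq:log} gives $|f^x_l|\le u_l/(10N^3t_x)$ for $l\in\bar B$. Consequently
\[ g^x_o=0, \qquad |g^x_l|\le|f^x_l|+|f^x_o|\,u_l\le\frac{u_l}{5N^3t_x} \qquad (l\in\bar B). \]
Moreover,
\[ Xg^x=e_x+\frac{v_x}{v_y}e_y-\frac{f^x_o}{v_o}e_o. \]
Neither $y$ nor $o$ belongs to $I$, so this vector agrees with $e_x$ on $I$. The rows of $X$ indexed by $I$ are supported in $\bar B$. With $J=\bar B\setminus\{o\}$ and $Z_{lx}=g^x_l$, we therefore have $X_{I\times J}Z=\mathrm{Id}$.

\vspace{2mm}\noindent{\bf The pairing.} Apply Lemma~\ref{lem:match} with $a_x=5N^3t_x$. It yields an injection $\pi:I\to J$ with $|X_{x\pi(x)}|u_{\pi(x)}\ge5Nt_x$. Thus $(x,\pi(x))\in\F$, and
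\begin{equation}\label{eq:pi}
u_{\pi(x)}\ge t_x>\eta \qquad (x\in I).
\end{equation}
By \eqref{eq:small}, the sets $I$ and $\pi(I)$ are disjoint. Hence $\pi$ extends to a pairing at $o$, which exchanges $x$ and $\pi(x)$ for $x\in I$ and fixes the other sites.

\vspace{2mm}\noindent{\bf Its cycles are light.} Let $(y_0,x_1),\dots,(y_{k-1},x_k)$ be a cycle of $\pi$, and write $\tau_a=\tau_{y_{a-1}x_a}\le1$. Suppose that $\tau_1\cdots\tau_k>\eta^2$. Let $c\le k$ be the largest index with $\tau_1\cdots\tau_{c-1}>\eta$, where empty products equal one. Then also $\tau_{c+1}\cdots\tau_k>\eta$.

We claim that $u_{y_a}\ge\tau_1\cdots\tau_a$ for $0\le a<c$. This holds for $a=0$. If it holds for $a-1$, and $a<c$, then
\[ t_{x_a}\ge\tau_au_{y_{a-1}}\ge\tau_1\cdots\tau_a>\eta. \]
So $x_a\in I$, and \eqref{eq:pi} gives the claim for $a$.

The same induction along the reversed cycle gives $u_{x_c}\ge\tau_{c+1}\cdots\tau_k$. Therefore
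\[ \tau_c\,u_{y_{c-1}}u_{x_c}\ge\tau_1\cdots\tau_k>\eta^2, \]
which contradicts \eqref{eq:edge}. Thus $w_o(\tau)\le\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:log} and Proposition~\ref{prop:det}.

For (b), assume that $w_o(\sigma^B)>0$. Choose $q$ so small that $p=4C_0N^3q^\alpha$ satisfies $K\sqrt p\le1/2$, and put $\kappa=q/(40N^3)$. If a cycle visits the same $x_a$ twice, removing the steps in between does not decrease its weight. Hence only cycles of length at most $\#B$ matter for the profile $\sigma^B$, and
\[ w_o(\kappa\sigma^B)\ge\kappa^Nw_o(\sigma^B)=:1/T. \]
Condition on the variables outside $B\times B$. Then $|G_{oo}|\le T$ with probability at least $1-p$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:rh},
\[ \E_B|G_{oo}|^{s/2}\le T^{s/2}+\sqrt p\,\big(\E_B|G_{oo}|^s\big)^{1/2}\le T^{s/2}+\tfrac12\E_B|G_{oo}|^{s/2}. \]
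All terms are finite, since $z\notin\mathbb R$. So $\E_B|G_{oo}|^{s/2}\le2T^{s/2}$, and Lemma~\ref{lem:rh} gives $\E_B|G_{oo}|^s\le4K^2T^s$.
\end{proof}

The converse statements rest on the following implication, valid for $\epsilon>0$:
\begin{equation}\label{eq:quasi}
\psi_o=1,\quad \|\psi\|\le2,\quad \|H\psi\|\le\epsilon \quad\Longrightarrow\quad \mu_o[-2\epsilon,2\epsilon]\ge\tfrac1{16}.
\end{equation}
Indeed, let $\Pi$ be the spectral projection onto $[-2\epsilon,2\epsilon]$. Then $\|\psi-\Pi\psi\|\le1/2$, and so $1/2\le|\langle e_o,\Pi\psi\rangle|\le2\|\Pi e_o\|$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Choose a pairing $\pi$ at $o$ such that each cycle of length $k$ has $\sigma(\gamma)\le(2\Delta)^{-k}\epsilon$. Define $A$ by $Ae_o=0$ and $Ae_x=e_{\pi(x)}$ for $x\ne o$. Then $A^2$ is the projection onto $e_o^\perp$. Since $\|\Xi\|\le1/2$, the vector
\[ \psi=\sum_{k\ge0}(-A\Xi)^ke_o \]
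satisfies $\psi_o=1$, $\|\psi\|\le2$ and $\psi=e_o-A\Xi\psi$. Hence
\[ H\psi=(1-A^2)\,\Xi\psi=(\Xi\psi)_o\,e_o. \]
The expansion of $(\Xi\psi)_o$ is a sum over the cycles of $\pi$. At most $\Delta^{k-1}$ cycles of length $k$ have non-zero weight, so
\[ \|H\psi\|\le\sum_{k\ge1}\Delta^{k-1}(2\Delta)^{-k}\epsilon\le\epsilon. \]
Both assertions follow, the first by \eqref{eq:quasi} and the second because $\|\psi\|\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $B$ be the ball of radius $2\nu_o$ about $o$ in the graph $\F$. It contains every cycle of length at most $\nu_o$ with steps in $E$. So $w_o(\sigma^B)\ge\delta^{\nu_o}$, while $N\le\Delta^{2\nu_o+1}$. The first bound in \eqref{eq:wegner} is now Theorem~\ref{thm:main}(b). For $z=\lambda+i\epsilon$ we have
\begin{equation}\label{eq:stieltjes}
\mu_o[\lambda-\epsilon,\lambda+\epsilon]\le\min(1,2\epsilon|G_{oo}|)\le(2\epsilon|G_{oo}|)^s,
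\end{equation}
which gives the second bound. The converse follows from Theorem~\ref{thm:opt}, since $w_o(2\Delta\sigma)=(2\Delta\delta)^{\nu_o}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
(a) Let $w_*=w(q\sigma/(40n^3))$, which we may assume to be positive. Put $\epsilon=w_*/(4n)$ and $z=\lambda+i\epsilon$. If $H$ has an eigenvalue within $\epsilon$ of $\lambda$, then $\mu_o[\lambda-\epsilon,\lambda+\epsilon]\ge1/n$ for some $o$. By \eqref{eq:stieltjes}, $|G_{oo}|\ge2/w_*$. Apply Theorem~\ref{thm:main}(a) with $B=V$, and sum over $o$.

(b) Assume (ii). The matrix $n^{-\theta}(M+\Xi)$ has an admissible background and the profile $n^{-\theta}\sigma$. Choose $q=n^{-C}$ with $4C_0n^4q^\alpha\le n^{-\theta}$. Then
\[ w\Big(\frac{q\,n^{-\theta}\sigma}{40n^3}\Big)\ge\Big(\frac{n^{-C-\theta-L-3}}{40}\Big)^L, \]
and (i) follows from part (a).

Assume (i), and take $\theta=3$. Suppose that $w(\sigma/n)<n^{-\beta-3}$ for some large $n$. Apply Theorem~\ref{thm:opt} to the profile $n^{-3}\sigma$, noting that $2n\cdot n^{-3}\sigma\le\sigma/n$. It gives $A$ with $\|A\|\le1$ such that $s_{\min}(n^3A+\Xi)\le n^{-\beta}$ surely, contrary to (i).

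Hence, for large $n$, every pairing has a cycle, of some length $k$, with $n^{-k}\sigma(\gamma)\ge n^{-\beta-4}$. This forces $k\le\beta+4$, and $\sigma_{xy}\ge n^{-\beta-4}$ on each of its steps. So (ii) holds with $L=\beta+4$.
\end{proof}

\section{Estimates on rational functions}\label{s:rational}

Fix all the variables except $\xi=\xi_{xy}$. The operator $H$ depends on $\xi$ through a perturbation of rank at most two. By the resolvent identity and Cramer's rule, each element of $G$ is a ratio of two polynomials in $\xi$ of degree at most two, and the denominator has no real zeros. If $x=y$, the degrees are at most one.

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Fix $x,y,l$, and regard $f=G_{lo}$ as a function of $\xi_{xy}$. For $x\ne y$,
\[ f'=-\sigma_{xy}(G_{lx}G_{yo}+G_{ly}G_{xo}). \]
If $f$ vanishes identically, \eqref{eq:log} is trivial. Otherwise $f'/f$ is a sum of at most four terms $\pm(\xi_{xy}-\zeta)^{-1}$, where the points $\zeta\in\mathbb C$ depend only on the other variables. By {\bf A2}, with conditional probability at least $1-4C_0q^\alpha$ all these points are at distance more than $q$ from $\xi_{xy}$. In that case $q|f'|\le4|f|$, which is \eqref{eq:log}.

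For $x=y$, the derivative is half of the displayed expression and there are at most two terms, so the conclusion is the same. Finally, there are at most $N^3$ triples $(x,y,l)$.
\end{proof}

The next argument is the case of bounded variables of the estimates in \cite[Section 3]{ESS}. We include it for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:rh}]
Write $\|f\|_s=(\E|f|^s)^{1/s}$. We first treat one variable. Let
\[ f(\xi)=c\,\frac{\prod_j(\xi-a_j)}{\prod_j(\xi-b_j)}, \qquad m=|c|\,\frac{\prod_j(1+|a_j|)}{\prod_j(1+|b_j|)}, \]
with at most two factors in each product.

\vspace{2mm}\noindent{\bf Upper bound.} We have $\E|\xi-b|^{-2s}\le C(1+|b|)^{-2s}$. For $|b|\le2$ this follows from {\bf A2} and $2s<\alpha$. For $|b|>2$ it follows from $|\xi-b|\ge(1+|b|)/3$. Since $|\xi-a|\le1+|a|$, the Cauchy--Schwarz inequality gives $\|f\|_s\le Cm$.

\vspace{2mm}\noindent{\bf Lower bound.} Let $\epsilon_0=(4C_0)^{-1/\alpha}$. With probability at least $1/2$ we have $|\xi-a_j|>\epsilon_0$ for each $j$, and then $|\xi-a_j|\ge\epsilon_0(1+|a_j|)/3$. Since $|\xi-b|\le1+|b|$, this gives $\|f\|_{s/2}\ge m/C$.

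\vspace{2mm}\noindent{\bf Several variables.} We have shown that $\|f\|_s\le K_1\|f\|_{s/2}$, with $K_1=K_1(s,\alpha,C_0)$. Now let $f(\xi,\xi')$ be of the above form in each variable separately. Minkowski's inequality, applied to $|f|^{s/2}$ in $L^2(\xi')$, gives
\[ \|f\|_s\le K_1\Big\|\,\|f\|_{L^{s/2}(\xi)}\Big\|_{L^s(\xi')}\le K_1\Big\|\,\|f\|_{L^s(\xi')}\Big\|_{L^{s/2}(\xi)}. \]
By induction over the at most $N^2$ variables, $\|f\|_s\le K_1^{N^2}\|f\|_{s/2}$. Take $f=G_{oo}$.
\end{proof}

\section{The depth of a lattice}\label{s:depth}

Call $S\subset V$ \emph{independent} if it contains no edge of $E$, loops included. Let $\partial S$ be the set of its $E$-neighbours.

\begin{lemma}\label{lem:growth}
Suppose that $\#\partial S\ge h\,\#S$ for every finite independent set $S$, where $h>1$. If the $\F$-ball of radius $2k+2$ about $o$ has fewer than $h^{k+1}$ sites, then $\nu_o\le2k+1$.
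\end{lemma}

\begin{proof}
Suppose that some pairing $\pi$ at $o$ has no cycle in $E$ of length at most $2k+1$. Put
\[ S_0=\{o\}, \qquad S_{a+1}=\{o\}\cup\pi(\partial S_a\setminus\{o\}). \]
Each site of $S_a$ is reached from $o$ by at most $a$ steps in $E$, each followed by an application of $\pi$. An edge inside $S_a$ would join one such walk to the reversal of another, giving a cycle of length at most $2a+1$.

So for $a\le k$ the set $S_a$ is independent. In particular $o\notin\partial S_a$, and $\#S_{a+1}=1+\#\partial S_a\ge h\,\#S_a$. Thus $\#S_{k+1}\ge h^{k+1}$. This is impossible, since $S_{k+1}$ lies in the ball of radius $2k+2$.
\end{proof}

For the band graph of the introduction, the cubes of radius $\lfloor W/2\rfloor$ about the sites of an independent set are disjoint. We may therefore take $h=2\lfloor W/2\rfloor$, and the depth is at most $1+2\log n/\log h$.

\begin{proof}[Proof of Corollary~\ref{cor:lattice}(a)]
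The lattice is connected, periodic and not bipartite. Hence there is $L$ such that every site lies on a closed walk of odd length at most $L$. Let $S$ be finite and independent. Counting the edges at $\partial S$, we get
\[ r\,\#\partial S=r\,\#S+\#\{(x,y)\in E: x\in\partial S,\ y\notin S\}. \]
Given $x_0\in S$, take a closed walk $x_0,x_1,\dots,x_\ell=x_0$ with $\ell\le L$ odd. By independence, $x_{\ell-1}\notin S$. So there is $a$ with $x_{2a}\in S$ and $x_{2a+2}\notin S$, and the pair $(x_{2a+1},x_{2a+2})$ is counted in the last term above. A given pair arises from at most $r^{L+1}$ sites $x_0$. Therefore
\[ \#\partial S\ge(1+r^{-L-2})\,\#S. \]

Let $\F$ relate the sites whose cells are at distance at most $R$, after increasing $R$ so that $E\subset\F$. The $\F$-balls grow polynomially, so Lemma~\ref{lem:growth} bounds $\nu_o$ uniformly in $o$. Apply Corollary~\ref{cor:graph} conditionally on the background.
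\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}(b)]
Colour the two classes of sites black and white. After doubling the cell, the colouring is periodic. Since the degree is constant, a cell contains equally many sites of each colour. Fix a matching of its black sites to its white sites, and repeat it in every cell. Let $(b,b')$ be one of its pairs, with $b$ black. Choose $R\ge1$ so that the edges join only cells at distance at most $R$.

\vspace{2mm}\noindent{\bf The background.} Cut the $d$ coordinate axes by independent stationary renewal processes, whose gaps equal $8k$ with probability proportional to $k^{-3}$, $k\ge1$. This gives a stationary ergodic partition of $\Z^d$ into boxes.

In each box that is a cube, identified with $\{1,\dots,8k\}^d$, consider the cells
\[ p_j=(3k+j,4k,\dots,4k), \qquad 0\le j\le2k. \]
Remove the pair $(b,b')$ from each of these cells. Then match $(p_j,b')$ to $(p_{j+1},b)$ for $0\le j<2k$. The sites $o=(p_0,b)$ and $(p_{2k},b')$ are left unmatched. Let $A$ be the adjacency matrix of the resulting matching. It has range one, and $A^2$ is the projection onto the matched sites.

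\vspace{2mm}\noindent{\bf Approximate zero modes.} Fix such a site $o$, in a cube of side $8k$. Every unmatched white site is at distance at least $2k$ from $o$. Put $m=\lceil k/R\rceil$ and
\[ \psi=\sum_{a=0}^{m-1}(-A\Xi)^ae_o. \]
For $a\le m-2$, the vector $\Xi(-A\Xi)^ae_o$ is supported on white sites at distance at most $(2a+1)R<2k$ from $o$. It is therefore fixed by $A^2$. Since $Ae_o=0$, the sum for $H\psi$ telescopes to
\[ H\psi=\Xi(-A\Xi)^{m-1}e_o. \]
As $\|\Xi\|\le r\delta\le1/2$, we have $\psi_o=1$, $\|\psi\|\le2$ and $\|H\psi\|\le2^{-k/R}$. By \eqref{eq:quasi},
\[ \mu_o[-\epsilon_k,\epsilon_k]\ge\tfrac1{16}, \qquad \epsilon_k=2^{1-k/R}. \]

The origin is the cell $p_0$ of a cube of side $8k$ with probability $ck^{-3d}$, where $c>0$ does not depend on $k$. Hence $\rho[-\epsilon_k,\epsilon_k]\ge c'k^{-3d}$ for all $k$. The claim follows by monotonicity in $\epsilon$.
\end{proof}

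\end{document}
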